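\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\newcommand{\eps}{\varepsilon}

\title[Sullivan's second neighbourhood conjecture]{Sullivan's second neighbourhood conjecture:\\ two colours, dense random graphs and averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sullivan conjectured that every oriented graph has a vertex with at least as many second outneighbours as inneighbours.
We show that this is a special case of the two-colour rainbow conjecture of Seymour and Sullivan, also posed by Lim.
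We do not prove either conjecture.
Unconditionally, we show that a.a.s.\ every orientation of $G(n,p)$ satisfies Sullivan's conjecture whenever $p\leq1-\log n/\sqrt n$, which was previously known only for $p<1/2$.
We also show that the conjecture is equivalent to an inequality between averages, and that a version of it for sets of vertices holds in every oriented graph up to a factor of two.
\end{abstract}

\maketitle

\section{Introduction}

For a vertex $v$ of a finite digraph, let $N^+(v)$ and $N^-(v)$ be its outneighbourhood and inneighbourhood, and let $N_2^+(v)$ be the set of vertices at distance exactly two from $v$.
We denote the sizes of these sets by $d^+(v)$, $d^-(v)$ and $d_2^+(v)$.
Seymour's second neighbourhood conjecture asked for a vertex with $d_2^+(v)\geq d^+(v)$ in every oriented graph.
It was recently proved by OpenAI~\cite{OAI}, and Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{BCCT} have since found a shorter proof.
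We study its companion, in which the outdegree is replaced by the indegree.
Call $v$ a \emph{Sullivan vertex} if $d_2^+(v)\geq d^-(v)$.

\begin{conjecture}[Sullivan~\cite{Sul}]\label{conj:S}
Every oriented graph has a Sullivan vertex.
\end{conjecture}

Ai, Gerke, Gutin, Wang, Yeo and Zhou~\cite{AGGWYZ} verified Conjecture~\ref{conj:S} for several classes, among them tournaments, planar oriented graphs and some oriented split graphs.
This note falls short of a proof of the conjecture.
We give two reductions of it and two unconditional partial results.

\subsection{A reduction to two colours}

Let $A$ and $B$ be loopless digraphs on the same vertex set, each of which may contain pairs of opposite arcs.
A path is \emph{rainbow} if it consists of one arc of $A$, one arc of $B$, or one arc of each, in either order.
The following is the case of two colours of a conjecture of Seymour and Sullivan~\cite{Sul}.
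It was also put forward by Lim~\cite{Lim}, who proved its analogue for tournaments and showed that both orders must be allowed.

\begin{conjecture}\label{conj:L}
If no arc of $A$ is the reverse of an arc of $B$, then there is a vertex $v$ from which at least $d_A^+(v)+d_B^+(v)$ other vertices can be reached by rainbow paths.
\end{conjecture}

The case $A=B$ is Seymour's conjecture.
In~\cite{Sul}, the case of \emph{three} colours is used to derive the existence of a vertex with $d^+(v)+d_2^+(v)\geq2d^-(v)$, and Conjecture~\ref{conj:S} is then proposed separately, as a compromise between this and Seymour's conjecture.
It turns out that it needs only two colours.

\begin{theorem}\label{thm:colours}
Conjecture~\ref{conj:L} implies Conjecture~\ref{conj:S}.
\end{theorem}

\subsection{Orientations of random graphs}

We say that an event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$.
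Espuny D\'iaz, Gir\~ao, Granet and Kronenberg~\cite[Appendix~A]{EGGK} proved that a.a.s.\ every orientation of the binomial random graph $G(n,p)$ has a Sullivan vertex, provided that $\limsup_{n\to\infty}p<1/2$.
For Seymour's conjecture, they showed that every fixed $p\in(1/2,1)$ is as hard as the general case.
For Sullivan's conjecture one can go much further.

\begin{theorem}\label{thm:random}
If $p=p(n)\leq1-\log n/\sqrt n$, then a.a.s.\ every orientation of $G(n,p)$ has a Sullivan vertex.
\end{theorem}

In particular, the conjecture holds for all orientations of almost all graphs.

\subsection{Averages and sets}

The inequality $d_2^+(v)\geq d^-(v)$ can fail on average: in a transitive tournament it holds only at the source.
This is repaired if each vertex may be represented by one of its inneighbours, and the resulting statement is no stronger than the conjecture.
Write $N^-[u]\coloneqq N^-(u)\cup\{u\}$.

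\begin{theorem}\label{thm:average}
Conjecture~\ref{conj:S} holds if and only if every oriented graph $D$ satisfies
\begin{equation}\label{eq:average}
\sum_{u\in V(D)}\ \max_{v\in N^-[u]}\bigl(d_2^+(v)-d^-(v)\bigr)\geq0.
\end{equation}
\end{theorem}

Both proofs of Seymour's conjecture go through a statement about sets of vertices, following an idea of Seacrest~\cite{Sea}.
Our last result is a statement of this kind for Conjecture~\ref{conj:S}.
Let $R(v)\coloneqq N^+(v)\cup N_2^+(v)$.
For a nonempty set $T$ of vertices, let $\partial^-T$ be the set of vertices outside $T$ with an outneighbour in $T$, and put
\[
R(T)\coloneqq\bigcap_{x\in T}R(x),\qquad
C(T)\coloneqq\Bigl\{y\in\bigcap_{x\in T}N^+(x):N^+(y)\subseteq R(T)\Bigr\}.
\]
If $T=\{v\}$, then $R(T)\setminus C(T)=N_2^+(v)$ and $\partial^-T=N^-(v)$.

\begin{theorem}\label{thm:sets}
Every oriented graph has a vertex $v$ and a set $T$ with $v\in T\subseteq N^-[v]$ such that $|R(T)\setminus C(T)|\geq|\partial^-T|/2$.
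\end{theorem}

\section{Proofs}

Logarithms are natural.
For a set $X$ of vertices, $N^+[X]$ and $N^-[X]$ consist of $X$ together with all outneighbours, respectively inneighbours, of its vertices.
For a vertex $v$ of an $n$-vertex oriented graph $D$, let $Z(v)$ be the set of other vertices which are not adjacent to $v$, and let $H(v)\coloneqq V(D)\setminus(R(v)\cup\{v\})$.
Then
\begin{equation}\label{eq:HZ}
d^+(v)+d_2^+(v)+|H(v)|=n-1=d^+(v)+d^-(v)+|Z(v)|,
\end{equation}
so $v$ is a Sullivan vertex if and only if $|H(v)|\leq|Z(v)|$.

\subsection{A reduction to two colours}

\begin{proof}[Proof of Theorem~\ref{thm:colours}]
Let $D$ be an oriented graph on $n$ vertices.
Define $A$ and $B$ on $V(D)$ by $N_A^+(v)\coloneqq N^-(v)$ and $N_B^+(v)\coloneqq H(v)$.
If $vu$ is an arc of $A$, then $u\to v$ in $D$, so $v\notin H(u)$ and $uv$ is not an arc of $B$.
Thus Conjecture~\ref{conj:L} applies.

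Suppose that $v\to t$ in $D$.
We claim that there is no rainbow path from $v$ to $t$.
A single arc does not suffice, since $t\notin N^-(v)\cup H(v)$.
If $vx\in E(A)$, then $x\to v\to t$ in $D$, so $xt\notin E(B)$.
If $xt\in E(A)$, then $v\to t\to x$ in $D$, so $vx\notin E(B)$.
This proves the claim.

Hence at most $n-1-d^+(v)$ other vertices can be reached from $v$ by rainbow paths.
For the vertex given by Conjecture~\ref{conj:L} we obtain $d^-(v)+|H(v)|\leq n-1-d^+(v)$.
By~\eqref{eq:HZ}, it is a Sullivan vertex.
\end{proof}

\subsection{Orientations of random graphs}

We use the following form of Chernoff's bound (see~\cite[Theorem~2.1]{JLR}).

\begin{lemma}\label{lem:Chernoff}
Let $X$ be a binomial random variable with mean $\mu>0$, and let $\lambda\geq0$.
Then $\mathbb P[X\geq\mu+\lambda]\leq\exp(-\lambda^2/(2\mu+2\lambda/3))$ and $\mathbb P[X\leq\mu-\lambda]\leq\exp(-\lambda^2/2\mu)$.
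\end{lemma}

We will choose a vertex which maximises a concave function of the numbers of paths of length two that start at it.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By the result of~\cite{EGGK} quoted above, it suffices to consider those $n$ for which $p\geq1/3$.
Put $q\coloneqq1-p$, so that $\log n/\sqrt n\leq q\leq2/3$.
For disjoint sets $U$ and $W$, let $\bar e(U,W)$ be the number of non-adjacent pairs in $U\times W$.

\begin{claim}\label{claim:random}
A.a.s.\ $G(n,p)$ has the following properties.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item\label{it:a} Every vertex $v$ satisfies $|Z(v)|\geq qn/2$.
\item\label{it:b} Every set of $a\geq\sqrt n$ vertices spans at least $a^2/8$ edges.
\item\label{it:c} All disjoint sets $U$ and $W$ satisfy $\bar e(U,W)\leq\frac54q|U||W|+20(|U|+|W|)\log n$.
\end{enumerate}
\end{claim}

\begin{claimproof}
By Lemma~\ref{lem:Chernoff}, a given vertex violates~\ref{it:a} with probability $\exp(-\Omega(qn))$, and a given set of size $a$ violates~\ref{it:b} with probability $\exp(-\Omega(a^2))$.
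Union bounds give these two properties.
For~\ref{it:c}, fix nonempty sets $U$ and $W$, and let $\mu\coloneqq q|U||W|$ and $\lambda\coloneqq\mu/4+20(|U|+|W|)\log n$.
As $\mu\leq4\lambda$, the probability of failure is at most $\exp(-3\lambda/26)\leq n^{-2(|U|+|W|)}$.
The sum of these bounds over all $U$ and $W$ is $o(1)$.
\end{claimproof}

Fix any orientation of a graph with these properties, where $n$ is large.
Let $\sigma\coloneqq16\log n/q$, and define
\[
c(u,t)\coloneqq|N^+(u)\cap N^-(t)|,\qquad
f(u,t)\coloneqq\log\bigl(1+c(u,t)/\sigma\bigr),\qquad
\Phi(u)\coloneqq\sum_tf(u,t).
\]
Let $v$ maximise $\Phi$, and write $H\coloneqq H(v)$ and $h\coloneqq|H|$.
By~\eqref{eq:HZ} and~\ref{it:a}, it is enough to show that $h<qn/2$.
Assume the contrary.
We compare $\Phi(v)$ with the average of $\Phi$ over $H$.

\begin{claim}\label{claim:loss}
Every $t\notin H$ satisfies $\sum_{u\in H}(f(v,t)-f(u,t))\leq495qh$.
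\end{claim}

\begin{claimproof}
Let $W\coloneqq N^+(v)\cap N^-(t)$, which is disjoint from $H$.
No arc goes from $N^+(v)$ to $H$, so each $u\in H$ has an arc to every vertex of $W\setminus Z(u)$.
Hence $c(u,t)\geq|W|-|Z(u)\cap W|$.
Put
\[
\beta_u\coloneqq\max\Bigl\{0,\ \frac{|Z(u)\cap W|}{\sigma+|W|}-\frac{5q}{4}\Bigr\},
\qquad\text{so that}\qquad
\frac{\sigma+c(u,t)}{\sigma+c(v,t)}\geq1-\frac{5q}4-\beta_u.
\]
If $\beta_u\leq1/12$, then $5q/4+\beta_u\leq11/12$.
Since $-\log(1-x)\leq12x$ for $0\leq x\leq11/12$, it follows that $f(v,t)-f(u,t)\leq15q+12\beta_u$.
If $\beta_u>1/12$, we use $f(v,t)\leq\log n$.
In both cases,
\[
f(v,t)-f(u,t)\leq15q+12\beta_u\log n.
\]
Now apply~\ref{it:c} to $W$ and $U\coloneqq\{u\in H:\beta_u>0\}$.
As $5q\sigma/4=20\log n$, this gives
\[
(\sigma+|W|)\sum_{u\in H}\beta_u=\bar e(U,W)-\tfrac54q|U||W|-20|U|\log n\leq20|W|\log n,
\]
and so $\sum_{u\in H}\beta_u\leq20\log n$.
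The sum in the claim is therefore at most $15qh+240\log^2n$.
Finally, $\log^2n\leq q^2n\leq2qh$.
\end{claimproof}

Next consider $t\in H$, for which $f(v,t)=0$.
Fewer than $h/4$ vertices of $H$ have fewer than $h/32$ outneighbours in $H$.
Indeed, any $a\geq h/4\geq\sqrt n$ such vertices would span fewer than $ah/32\leq a^2/8$ edges, contrary to~\ref{it:b}.
The same holds for inneighbours.
Thus at least $h/2$ vertices of $H$ have at least $h/32$ inneighbours and at least $h/32$ outneighbours in $H$, and so $H$ contains at least $h^3/2048$ directed paths of length two.
Each ordered pair of ends is joined by at most $h$ of these paths.
By concavity, $\log(1+x/\sigma)\geq(x/h)\log(1+h/\sigma)$ for $0\leq x\leq h$.
As $h/\sigma\geq q^2n/(32\log n)\geq(\log n)/32$, we obtain
\[
\sum_{u,t\in H}f(u,t)\geq\frac{h^2}{2048}\log\Bigl(1+\frac h\sigma\Bigr)\geq\frac{qnh}{4096}\log\Bigl(\frac{\log n}{32}\Bigr)>495qnh.
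\]
Together with Claim~\ref{claim:loss}, this gives $\sum_{u\in H}(\Phi(u)-\Phi(v))>0$, which contradicts the choice of~$v$.
\end{proof}

\subsection{Averages and sets}

To prove Theorem~\ref{thm:average}, we attach a feedback structure to a graph that violates~\eqref{eq:average}.
It adds second outneighbours to the vertices that can afford them, and it supplies inneighbours to the Sullivan vertices.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Clearly~\eqref{eq:average} implies that $D$ has a Sullivan vertex.
Conversely, suppose that an $n$-vertex oriented graph $D$ violates~\eqref{eq:average}.
It suffices to construct an oriented graph with positive rational vertex weights $w$ in which every vertex $v$ satisfies
\begin{equation}\label{eq:weighted}
w(N_2^+(v))<w(N^-(v)).
\end{equation}
Replacing each vertex by an independent set of size proportional to its weight then gives a counterexample to Conjecture~\ref{conj:S}.

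In $D$, put $\Delta(v)\coloneqq d_2^+(v)-d^-(v)$ and $m(u)\coloneqq\max_{v\in N^-[u]}\Delta(v)$.
Let $\eps\coloneqq1/(n+1)$.
As $m$ takes integer values, $\sum_u(m(u)+\eps)<0$.
For integers $j,k\geq1$, let
\[
U_k\coloneqq\{v:\Delta(v)+\eps\geq k\eps\},\qquad F_j\coloneqq\{u:m(u)+\eps\leq-j\eps\}.
\]
From now on, $j$ and $k$ range over the indices for which these sets are nonempty.
We may assume that $U_1\neq\varnothing$, as otherwise $D$ is already a counterexample.
Note that no $U_k$ meets any $N^-[F_j]$, and that $N^+[U_k]=\{u:m(u)+\eps\geq k\eps\}$.
Therefore
\begin{equation}\label{eq:levels}
\sum_k|N^+[U_k]|-\sum_j|F_j|=\frac1\eps\sum_u(m(u)+\eps)<0.
\end{equation}

Add new vertices $a_j,b_j,c_j$ for each $j$, new vertices $p_k,q_k,r_k$ for each $k$, and five further vertices $x,y,s,t,z$.
Add the arcs
\[
F_j\to a_j\to b_j\to c_j\to x\to y\to s\to t\to z\to p_k\to q_k\to r_k\to U_k
\qquad\text{and}\qquad y\to t,
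\]
where an arrow from or to a set stands for all arcs from or to its vertices.
The result is an oriented graph.
Give the old vertices weight $1$ and, for a rational $\theta>1$ close to $1$, put
\[
w(a_j)=w(b_j)=\theta^3\eps,\qquad w(x)=w(y)=\theta^2\eps,\qquad w(z)=\theta\eps,\qquad w(r_k)=\eps.
\]
By~\eqref{eq:levels}, the remaining weights can be chosen so that
\begin{gather*}
w(c_j)<|F_j|,\qquad w(p_k)>|U_k|,\qquad w(q_k)>|N^+[U_k]\setminus U_k|,\\
w(s)>\sum_kw(p_k),\qquad w(t)>\sum_kw(q_k),\qquad w(s)+w(t)<\sum_jw(c_j),
\end{gather*}
where $N^+[U_k]$ is taken in $D$.
Each new vertex satisfies~\eqref{eq:weighted}, as can be read from the following table.
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c|c|c}
v&a_j&b_j&c_j&x&y&s&t&z&p_k&q_k&r_k\\\hline
N^-(v)&F_j&a_j&b_j&\text{all }c_j&x&y&y,s&t&z&p_k&q_k\\
N_2^+(v)&c_j&x&y&s,t&z&z&\text{all }p_k&\text{all }q_k&r_k&U_k&N^+[U_k]\setminus U_k
\end{array}
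\]

Now let $v$ be an old vertex.
If $\Delta(v)\geq0$, then $v$ gains inneighbours of total weight $\Delta(v)+\eps$ and no second outneighbours, so~\eqref{eq:weighted} holds.
If $\Delta(v)<0$, then $v\in N^-[F_j]$ for at most $(-\Delta(v)-\eps)/\eps$ values of $j$.
For each of these it gains one second outneighbour, namely $b_j$ if $v\in F_j$ and $a_j$ otherwise.
The total weight gained is at most $\theta^3(-\Delta(v)-\eps)$, which is less than $-\Delta(v)$ when $\theta$ is close enough to~$1$.
So~\eqref{eq:weighted} holds here too.
\end{proof}

For Theorem~\ref{thm:sets} we encode matchings by the ranks of a generic matrix.
This device goes back to Edmonds~\cite{Edm}, and it is also used in~\cite{OAI}.

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $D$ be an oriented graph, and let $N_2^-(t)\coloneqq\{v:t\in N_2^+(v)\}$.
Let $\nu^+(v)$ be the largest size of a matching of arcs from $N^+(v)$ to $N_2^+(v)$, and let $\nu^-(v)$ be the largest size of a matching of arcs from $N_2^-(v)$ to $N^-(v)$.
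Let $g$ be a real matrix indexed by $V(D)$ whose entries are algebraically independent on the arcs and zero elsewhere.
The rank of any submatrix of $g$ is the largest size of a matching of arcs from its rows to its columns.

Fix a linear order of $V(D)$.
For sets $X$ and $Y$, let $\mathcal B(X,Y)$ be the set of $v\in X$ whose row in the $X\times Y$ submatrix of $g$ is not spanned by the earlier rows of that submatrix.
Put
\[
\Pi(x)\coloneqq\mathcal B(N^+(x),N_2^+(x)),\qquad\Lambda(t)\coloneqq\mathcal B(N_2^-(t),N^-(t)).
\]
Then $|\Pi(x)|=\nu^+(x)$ and $|\Lambda(t)|=\nu^-(t)$.

\begin{claim}\label{claim:basis}
If $v\in N^+(x)\setminus\Pi(x)$ and $v\in\Lambda(t)$, then $t\in R(x)$.
\end{claim}

\begin{claimproof}
On the columns $N_2^+(x)$, row $v$ of $g$ is a linear combination of earlier rows $u\in N^+(x)$.
All rows indexed by $N^+(x)$ vanish outside $R(x)$, so this relation holds on every column outside $N^+(x)$.
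Suppose that $t\notin R(x)$.
Then $N^-(t)\cap N^+(x)=\varnothing$; for $t=x$ this is because $D$ is oriented.
So the relation holds on the columns $N^-(t)$.
No $u\in N^+(x)$ lies in $N^-[t]$, so each of these rows that is nonzero on $N^-(t)$ is indexed by a vertex of $N_2^-(t)$.
Hence $v\notin\Lambda(t)$, a contradiction.
\end{claimproof}

Fix a vertex $v$, and let $I_v\coloneqq\{x\in N^-(v):v\in\Pi(x)\}$.
By K\H onig's theorem, there are $X\subseteq N^-(v)$ and $Y\subseteq N_2^-(v)$ with $|X|+|Y|=\nu^-(v)$ such that $X\cup Y$ meets every arc from $N_2^-(v)$ to $N^-(v)$.
Let $T_v\coloneqq N^-[v]\setminus(I_v\cup X)$.
Then $v\in T_v$ and $\partial^-T_v\subseteq I_v\cup X\cup Y$.
Summing over $v$ gives
\begin{equation}\label{eq:upper}
\sum_v|\partial^-T_v|\leq\sum_v\nu^+(v)+\sum_v\nu^-(v).
\end{equation}

We now bound $S_v\coloneqq R(T_v)\setminus C(T_v)$ from below in two ways.
First, if $v\in\Lambda(t)$, then $t\in N_2^+(v)$, so $t\in R(v)$ and $t\notin C(T_v)$.
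By Claim~\ref{claim:basis}, $t$ also lies in $R(x)$ for every $x\in T_v\setminus\{v\}$.
Thus $t\in S_v$, and so $\sum_v|S_v|\geq\sum_t\nu^-(t)$.

Second, let $yy'$ be an arc from $N^+(v)$ to $N_2^+(v)$.
We have $y\in R(T_v)$, since $T_v\subseteq N^-[v]$.
If $y\in C(T_v)$, then $y'\in R(T_v)$, while $y'\notin C(T_v)$ because $y'\notin N^+(v)$.
So $S_v$ contains an end of every such arc, and $|S_v|\geq\nu^+(v)$.

Adding the two bounds and using~\eqref{eq:upper}, we get $2\sum_v|S_v|\geq\sum_v|\partial^-T_v|$.
Hence some $v$ satisfies $|S_v|\geq|\partial^-T_v|/2$.
\end{proof}

\section{Concluding remarks}

The proofs of Seymour's conjecture rely on matchings and minimum cuts.
Conjecture~\ref{conj:S} cannot be strengthened in that direction, even at the cost of a constant factor.
To see this, take independent sets $X$ of size $s$, $Y,Y_1,\ldots,Y_r$ of size $M$ and $X_1,\ldots,X_r$ of size $1$, and add all arcs $X\to Y_i\to X_i\to Y\to X$.
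On these four types of sets, the ratio $\min\{d^+(v),d_2^+(v)\}/d^-(v)$ is at most $r/M$, $1/s$, $s/M$ and $s/r$, respectively.
All of these can be made arbitrarily small at once.

For Seymour's conjecture, one passes from sets to vertices by deleting arcs.
We were unable to do the same for Theorem~\ref{thm:sets}.
The difficulty is that a vertex of $R(T)\setminus C(T)$ may be an outneighbour of many vertices of $T$, and then it is not a second outneighbour of any of these.

\begin{question}
Can the set $T$ in Theorem~\ref{thm:sets} always be taken to be a single vertex?
\end{question}

Finally, Theorem~\ref{thm:random} leaves open the range $1-\log n/\sqrt n<p<1$, in which the graphs are very close to tournaments.

\end{document}
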